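\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}

\title{Making Graphs $k$-Connected Is Hard with One Exceptional Pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A smallest set of new edges that makes a network $k$-vertex-connected can be found in polynomial time for digraphs, by the supermodular covering theorem of Frank and Jord\'an (1995), and for $(k-1)$-connected undirected graphs, by a theorem of V\'egh (2011). The general undirected case is a long-standing open problem.

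We show that three minimal extensions of these problems are intractable. First, if a single pair of vertices has to be joined by $k+1$ disjoint paths, the problem is NP-hard for both graphs and digraphs, even when the input is $(k-1)$-connected. Secondly, with the uniform requirement, adding undirected edges is NP-hard as soon as two edges of the input are directed. With at most one directed edge, this is the open problem itself. Thirdly, the undirected form of the Frank--Jord\'an problem is NP-hard and requires exponentially many function evaluations.

We do not determine the complexity of the open problem. We do prove that it contains the matching problem for count matroids, and that the natural extension of V\'egh's min-max formula misses its optimum by a constant factor.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
A graph or digraph with more than $k$ vertices is \emph{$k$-connected} if it remains (strongly) connected whenever fewer than $k$ vertices are deleted. We study the following classical problem, in which every edge may be added and all edges have the same cost.

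\begin{description}
\item[\underline{Problem (KC)}]
\item[Input:] A graph or digraph $G=(V,E)$ and a positive integer $k<|V|$.
\item[Goal:] Find a smallest set $F$ of new edges such that $G+F$ is $k$-connected.
\end{description}

We write $n:=|V|$ and denote the optimal value by $\opt(G,k)$. New edges are directed when $G$ is a digraph, and undirected otherwise.

Frank and Jord\'an~\cite{FJ} solved the directed case through a general theorem on covering a crossing supermodular function by arcs. Their theorem has many other applications. For example, B\'erczi, Iwata, Kato and Yamaguchi~\cite{BIKY} used it to make a bipartite graph DM-irreducible with the fewest new edges. The undirected case is solvable in polynomial time for fixed $k$~\cite{JJ} and for $(k-1)$-connected input graphs~\cite{Vegh}. Whether it is polynomial or NP-hard in general is open; see~\cite{KT} for a recent statement of the question.

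Undirected \emph{edge}-connectivity augmentation is far more robust. It remains polynomial when every pair of vertices has its own requirement~\cite{Frank92}, when the input contains directed edges~\cite{BFJ}, and when the requirement is an arbitrary symmetric crossing supermodular set function~\cite{BF}. We show that vertex-connectivity survives none of these three extensions, and that the first two fail at the first possible step.
\begin{itemize}
\item One pair of vertices with requirement $k+1$ makes Problem (KC) NP-hard.
\item Two directed edges in the input make the undirected problem NP-hard.
\item The Frank--Jord\'an problem with undirected new edges is NP-hard.
\end{itemize}
These results fall short of settling undirected Problem (KC), which remains open.

\subsection{Summary of main results}
Let $\kappa_G(s,t)$ be the maximum number of internally disjoint paths from $s$ to $t$ in $G$.

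\begin{description}
\item[\underline{Problem (KC$+$1)}]
\item[Input:] An instance $(G,k)$ of Problem (KC), and vertices $s\neq t$ with no edge from $s$ to $t$.
\item[Goal:] Find a smallest set $F$ of new edges such that $G+F$ is $k$-connected and $\kappa_{G+F}(s,t)\ge k+1$.
\end{description}

Denote its optimal value by $\opt_{s,t}(G,k)$. Suppose that $G$ is $(k-1)$-connected and $\kappa_G(s,t)=k$. Then $\opt(G,k)$ can be computed in polynomial time~\cite{FJ,Vegh}, and the single edge $st$ meets the additional requirement. Hence $\opt_{s,t}(G,k)$ is $\opt(G,k)$ or $\opt(G,k)+1$. Our main theorem says that the two cases are hard to distinguish.

\begin{theorem}\label{thm:pair}
For graphs as well as for digraphs, it is NP-complete to decide whether $\opt_{s,t}(G,k)=\opt(G,k)$, given that $G$ is $(k-1)$-connected and $\kappa_G(s,t)=k$. In the undirected case this holds even when the complement of $G$ is bipartite.
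\end{theorem}

The second result keeps the requirement uniform. A \emph{mixed graph} has both undirected edges and directed edges (arcs). Its $k$-connectivity is defined as for digraphs, where an undirected edge may be traversed in both directions. One arc cannot both enter and leave a vertex set. Therefore a mixed graph with at most one arc is $k$-connected if and only if its undirected part is, and augmenting such a graph by undirected edges is exactly the open problem.

\begin{theorem}\label{thm:arcs}
Given a mixed graph with exactly two arcs and an integer $k$, it is NP-hard to find a smallest set of new undirected edges that makes the graph $k$-connected.
\end{theorem}

One might hope to solve the open problem in the same way as the directed one, by an abstract theorem that uses only symmetry and supermodularity. We state this abstract problem as Problem (UFJ) in Section~\ref{sec:prelim-fj}. It contains undirected Problem (KC), the problem of Frank and Jord\'an, and that of Bencz\'ur and Frank~\cite{BF}.

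\begin{theorem}\label{thm:ufj}
Problem {\rm (UFJ)} is NP-hard, already for a class of functions that can be evaluated in polynomial time and whose covers can be recognized in polynomial time. If the function is given by an evaluation oracle, every deterministic algorithm needs $2^{\Omega(|V|)}$ queries in the worst case.
\end{theorem}

In particular, the optimum of Problem (UFJ) has no good characterization unless $\mathrm{NP}=\mathrm{coNP}$.

\medskip
The last two results concern the open problem itself. The unbalanced case in~\cite{BIKY} is a matroid intersection problem. With undirected new edges, matroid \emph{matching} takes its place. The definitions are recalled in Section~\ref{sec:prelim-mm}.

\begin{theorem}\label{thm:count}
Let $M$ be the $(\alpha,\beta)$-count matroid of a hypergraph whose hyperedges are partitioned into $\ell$ pairs. In time polynomial in $\alpha$ and the size of the hypergraph, one can construct an undirected graph $G$ and an integer $k$ with $\opt(G,k)=2\ell-\nu(M)$.
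\end{theorem}

Thus an algorithm for undirected Problem (KC) also solves the matching problem for graphic matroids and for two-dimensional rigidity matroids.

V\'egh's formula for $(k-1)$-connected graphs is stated in terms of \emph{groves}. Groves make sense for arbitrary graphs (Definition~\ref{def:grove}) and always give lower bounds, but these bounds are no longer tight.

\begin{theorem}\label{thm:grove}
For every $q\ge1$ there are an undirected graph $G$ and an integer $k$ such that $\opt(G,k)=5q$, while every grove has value at most $(9q+1)/2$. Moreover, deleting fewer than $k$ vertices from $G$ never leaves more than two components.
\end{theorem}

The last sentence shows that the terms for separators with many components, which also occur in V\'egh's formula, cannot close the gap. To our recollection, an extension of the formula along these lines is put forward as a conjecture at the end of~\cite{Vegh}. Theorem~\ref{thm:grove} is about the bound exactly as we define it.

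\subsection{Related work}
Combinatorial algorithms for directed Problem (KC) are due to V\'egh and Bencz\'ur~\cite{VB} and, for $(k-1)$-connected digraphs, to Frank and V\'egh~\cite{FV}. The undirected case $k=n-3$ is the square-free $2$-matching problem in the complement graph; see~\cite{BK}, and~\cite{NT} for a recent approximation scheme.

The closest hardness results concern local requirements. Frank~\cite{Frank92} proved NP-hardness for digraphs. Nagamochi and Ishii~\cite{NI} proved it for undirected $(k-1)$-connected graphs with requirements in $\{0,k\}$. Both reductions encode the instance in the requirements, which deviate from uniformity on unboundedly many pairs. Problem (KC) is also NP-hard when only prescribed links may be added, even for $k=n-4$~\cite{GHJS}. Parameterized algorithms for that version appear in~\cite{KT}. In Theorems~\ref{thm:pair} and~\ref{thm:arcs} all edges are available.

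Our proofs use several known ideas. Describing small separators as complete bipartite subgraphs of the complement is standard~\cite{BK,GHJS}. Representing a variable by an even cycle and a formula by a chain of clauses is familiar from restricted matching and path problems~\cite{IRT,GMO}. The use of Hall's condition with a surplus in Section~\ref{sec:embedding} was suggested by~\cite[Section~4]{BIKY}. The matroids in Section~\ref{sec:ufj} are the hard examples of Lov\'asz~\cite{Lovasz81} and of Jensen and Korte~\cite{JK}; see also~\cite[Section~43.9]{Schrijver}. For matching in linear matroids and count matroids, see~\cite{Lovasz80,Makai}.

\subsection{Organization}
Section~\ref{sec:prelim} collects definitions. Section~\ref{sec:pair} proves Theorem~\ref{thm:pair}. Section~\ref{sec:embedding} embeds a selection problem with Hall-type conditions into Problem (KC), and derives Theorems~\ref{thm:count} and~\ref{thm:arcs}. Theorems~\ref{thm:ufj} and~\ref{thm:grove} are proved in Sections~\ref{sec:ufj} and~\ref{sec:grove}. Section~\ref{sec:open} describes what is left open.

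\section{Preliminaries}\label{sec:prelim}
\subsection{Connectivity and separations}
Put $[m]:=\{1,\dots,m\}$. Let $G$ be a graph, digraph or mixed graph on a vertex set $V$ of size $n>k$. For $X\subseteq V$, let $N_G^+(X)$ be the set of vertices outside $X$ that can be reached from $X$ in one step. Let $N_G^-(X)$ be the set of vertices outside $X$ from which $X$ can be reached in one step. For undirected graphs we write $N_G(X)$.

Let $(X,Y)$ be an ordered pair of disjoint nonempty vertex sets. Its \emph{size} is $|X|+|Y|$. An undirected edge \emph{covers} $(X,Y)$ if it joins $X$ and $Y$, and an arc covers it if it goes from $X$ to $Y$. We call $(X,Y)$ a \emph{separation} of $G$ if no edge or arc of $G$ covers it. The definition of connectivity and Menger's theorem give the following.

\begin{observation}\label{obs:sep}
$G$ is $k$-connected if and only if it has no separation of size at least $n-k+1$. If $(\{s\},\{t\})$ is a separation, then $n-\kappa_G(s,t)$ is the largest size of a separation $(X,Y)$ with $s\in X$ and $t\in Y$.
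\end{observation}

The \emph{demand} of a separation is
\[p(X,Y):=|X|+|Y|-(n-k)=k-|V\setminus(X\cup Y)|,\]
and the separation is \emph{deficient} if its demand is positive.

If $G+F$ is $k$-connected, then at least $p(X,Y)$ edges of $F$ cover $(X,Y)$. Indeed, otherwise at most $|X|+|Y|-2<|X||Y|$ edges do, so some pair $(x,y)\in X\times Y$ is not covered. Removing from $X\cup Y$ one end, other than $x$ and $y$, of each covering edge leaves a separation of $G+F$ of size at least $n-k+1$.

\subsection{Supermodular covering by undirected edges}\label{sec:prelim-fj}
Let $\cF$ be a family of ordered pairs of disjoint nonempty subsets of $V$. Following~\cite{FJ}, we call members $(X,Y)$ and $(X',Y')$ \emph{dependent} if $X\cap X'\ne\emptyset\ne Y\cap Y'$. A function $g\colon\cF\to\ZZ_{\ge0}$ is \emph{crossing supermodular} if, for all dependent members, both $(X\cap X',Y\cup Y')$ and $(X\cup X',Y\cap Y')$ belong to $\cF$, and
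\[g(X\cap X',Y\cup Y')+g(X\cup X',Y\cap Y')\ge g(X,Y)+g(X',Y')\]
whenever both terms on the right are positive. It is \emph{symmetric} if $(X,Y)\in\cF$ implies $(Y,X)\in\cF$ and $g(Y,X)=g(X,Y)$.

\begin{description}
\item[\underline{Problem (UFJ)}]
\item[Input:] A symmetric crossing supermodular function $g\colon\cF\to\ZZ_{\ge0}$.
\item[Goal:] Find a smallest multiset $F$ of undirected edges on $V$ such that every $(X,Y)\in\cF$ is covered by at least $g(X,Y)$ edges of $F$.
\end{description}

Undirected Problem (KC) is the case $g=\max\{p,0\}$ on the separations of $G$.

\subsection{Matroid matching}\label{sec:prelim-mm}
Let $M$ be a matroid whose ground set is partitioned into pairs. The \emph{matching problem} asks for the maximum number $\nu(M)$ of pairs whose union is independent.

Let $S$ be the set of hyperedges of a hypergraph. Let $\alpha\ge1$ and $\beta\ge0$ be integers with $\alpha|a|>\beta$ for all $a\in S$. In the \emph{$(\alpha,\beta)$-count matroid}, a set $I\subseteq S$ is independent if
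\[|A|\le\alpha\Bigl|\bigcup_{a\in A}a\Bigr|-\beta\qquad(\emptyset\ne A\subseteq I).\]
For a loopless graph, $(\alpha,\beta)=(1,1)$ gives the graphic matroid and $(2,3)$ gives the two-dimensional rigidity matroid.

\section{One Exceptional Pair}\label{sec:pair}
In this section we prove Theorem~\ref{thm:pair} by a reduction from 3-SAT. The uniform requirement will force an optimal solution to describe a truth assignment. The extra path from $s$ to $t$ will exist exactly when this assignment satisfies the formula.

\subsection{Construction}
Let $\varphi$ be a formula with $m\ge1$ clauses of three literals each. An \emph{occurrence} $o$ is one of the $3m$ positions of a literal, and $j(o)\in[m]$ is the index of its clause. Put
\[\sigma:=3m+6.\]
We build a bipartite graph $H=(V^+,V^-;E_H)$ in four steps.

\begin{description}
\item[Step 1 (variables).]
For a variable with $d\ge1$ occurrences, create a cycle $u_1v_1u_2v_2\cdots u_{3d}v_{3d}$ with $u_i\in V^+$ and $v_i\in V^-$, where indices are taken modulo $3d$. Its perfect matchings $\{u_iv_i\}_i$ and $\{u_iv_{i-1}\}_i$ represent the values true and false, respectively. For the $i$-th occurrence $o$ of the variable, put $a_o:=u_{3i}$ and
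\[(b_o,b'_o):=\begin{cases}(v_{3i},\,v_{3i-1})&\text{if the literal is positive},\\ (v_{3i-1},\,v_{3i})&\text{if the literal is negative}.\end{cases}\]

\item[Step 2 (clauses).]
Add vertices $s\in V^+$ and $t\in V^-$. For $j\in[m]$ put
\[A_j:=\{s\}\cup\{\,a_o\mid j(o)\le j\,\},\qquad B_j:=\{t\}\cup\{\,b_o\mid j(o)\ge j\,\},\]
and add all missing edges between $A_j$ and $B_j$.

\item[Step 3 (guards).]
For each occurrence $o$, with $j:=j(o)$, add a set $W_o\subseteq V^+$ of $3(m-j)+3$ new vertices and a set $P_o\subseteq V^-$ of $3j$ new vertices. Put
\[C_o:=\{a_o\}\cup W_o,\qquad D_o:=\{b_o,b'_o\}\cup P_o,\]
and add all missing edges between $C_o$ and $D_o$.

\item[Step 4 (padding).]
Call a vertex of a variable cycle \emph{plain} if it is not of the form $a_o$ or $b_o$. Attach new vertices of degree one to every plain vertex until its degree is $\sigma-1$.
\end{description}

Step~4 is possible because a plain vertex has degree at most $2+3m$ after Step~3. We record four properties of the construction.
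\begin{itemize}
\item The edge $a_ob_o$ lies in the perfect matching that makes the literal at $o$ true.
\item The edges $a_ob_o$ are the only cycle edges without a plain end.
\item Every plain vertex has a plain neighbor on its cycle.
\item Since $|A_j|=3j+1$ and $|B_j|=3(m-j)+4$, we have
\begin{equation}\label{eq:sizes}
|A_j|+|B_j|=\sigma-1,\qquad |C_o|+|D_o|=\sigma.
\end{equation}
\end{itemize}

Let $V:=V^+\cup V^-$. Then $n=|V|=\mathrm{O}(m^2)$, and we set $k:=n-\sigma+1$. In the undirected case, $G$ is the complement of $H$. In the directed case, $G$ is the complete digraph on $V$ without the arcs $xy$ for which $x\in V^+$, $y\in V^-$ and $xy\in E_H$.

A \emph{biclique} is a pair $(X,Y)$ of nonempty sets $X\subseteq V^+$ and $Y\subseteq V^-$ that are completely joined in $H$. In the directed case, the separations of $G$ are the bicliques. In the undirected case, they are the bicliques and their reversals. In both cases the edges missing from $G$ correspond to $E_H$. We can therefore treat the two cases together and regard a solution $F$ as a subset of $E_H$.

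\subsection{The large bicliques}
The \emph{star} of a vertex is the biclique formed by that vertex and all its neighbors in $H$.

\begin{claim}\label{cl:degree}
Every vertex of a variable cycle has degree $\sigma-1$ in $H$. Every other vertex has degree at most $\sigma-2$.
\end{claim}
\begin{proof}
For plain vertices this is Step~4. Let $j:=j(o)$. The neighborhood of $a_o$ is $B_j\cup\{b'_o\}\cup P_o$, which has $3(m-j)+4+1+3j=\sigma-1$ elements. The neighborhood of $b_o$ consists of $A_j$, $W_o$ and one plain vertex, so it has $3j+1+3(m-j)+3+1=\sigma-1$ elements.

The vertices $s$ and $t$ have degree $3m+1$. A vertex of $W_o$ has degree $3j+2$, and a vertex of $P_o$ has degree $3(m-j)+4$. These numbers are at most $3m+2$. The remaining vertices have degree one.
\end{proof}

\begin{claim}\label{cl:track}
If $(X,Y)$ is a biclique with $X\subseteq A_m$ and $Y\subseteq B_1$, then $X\subseteq A_j$ and $Y\subseteq B_j$ for some $j\in[m]$. In particular, this holds for every biclique with $s\in X$ and $t\in Y$.
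\end{claim}
\begin{proof}
Take the least $j\in[m]$ with $X\subseteq A_j$. If $j=1$, we are done. Otherwise $X$ contains some $a_o$ with $j(o)=j$, and the neighbors of $a_o$ in $B_1$ form $B_j$. For the second statement, the neighborhoods of $t$ and $s$ are $A_m$ and $B_1$, respectively.
\end{proof}

\begin{claim}\label{cl:bicliques}
The bicliques of size at least $\sigma$ are the stars of the cycle vertices and the pairs $(C_o,D_o)$. All of them have size exactly $\sigma$.
\end{claim}
\begin{proof}
The listed bicliques have size $\sigma$ by Claim~\ref{cl:degree} and~\eqref{eq:sizes}. Conversely, let $(X,Y)$ be a biclique of size at least $\sigma$. If $|X|=1$ or $|Y|=1$, then Claim~\ref{cl:degree} shows that it is the star of a cycle vertex. Assume $|X|,|Y|\ge2$. Then no vertex of degree one is involved.

Suppose first that $X$ meets $W_o$ or $Y$ meets $P_o$ for some $o$. If $Y$ meets $P_o$, then $X\subseteq C_o$, and so $X$ meets $W_o$ as well. Hence in either case $Y\subseteq D_o$. Now $Y$ meets $P_o$ or equals $\{b_o,b'_o\}$. The common neighbors of $b_o$ and $b'_o$ form $C_o$, because the variable cycles have length at least six. Thus $X\subseteq C_o$ in both cases, and $(X,Y)=(C_o,D_o)$ by~\eqref{eq:sizes}.

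Otherwise $X\cup Y$ consists of cycle vertices and possibly $s$ and $t$. If it contains a plain vertex, the opposite side consists of the two cycle neighbors of that vertex. One of them is plain, so by the same argument both sides have two elements. This contradicts $\sigma>4$. Hence $X\subseteq A_m$ and $Y\subseteq B_1$. By Claim~\ref{cl:track} and~\eqref{eq:sizes} the size is at most $\sigma-1$, which is again a contradiction.
\end{proof}

By Observation~\ref{obs:sep}, Claim~\ref{cl:bicliques} shows that $G$ is $(k-1)$-connected. Likewise, Claim~\ref{cl:track} and~\eqref{eq:sizes} give $\kappa_G(s,t)=n-(\sigma-1)=k$.

\subsection{Proof of the hardness (Theorem~\ref{thm:pair})}
The variable cycles have $9m$ vertices in $V^+$ and $9m$ vertices in $V^-$.

\begin{lemma}\label{lem:assignments}
We have $\opt(G,k)=9m$. The optimal solutions of Problem {\rm (KC)} are exactly the perfect matchings of the union of the variable cycles.
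\end{lemma}
\begin{proof}
By Observation~\ref{obs:sep}, $G+F$ is $k$-connected if and only if $F$ covers each biclique listed in Claim~\ref{cl:bicliques}. A perfect matching of the cycles covers all the stars. It covers $(C_o,D_o)$ because it contains $a_ob_o$ or $a_ob'_o$. So it is a solution with $9m$ edges.

Conversely, let $F$ be a solution with $|F|\le9m$. Every cycle vertex is incident with an edge of $F$, and $H$ is bipartite. Hence $|F|=9m$, and $F$ matches the cycle vertices in $V^+$ to those in $V^-$. In particular, $F$ does not touch $W_o\cup P_o$. Since $F$ covers $(C_o,D_o)$, it matches $a_o$ to $b_o$ or to $b'_o$. A plain vertex in $V^+$ is adjacent to no cycle vertex other than its two cycle neighbors. Thus every edge of $F$ is a cycle edge.
\end{proof}

The optimal solutions therefore correspond to the truth assignments.

\begin{lemma}\label{lem:reading}
An optimal solution $F$ satisfies $\kappa_{G+F}(s,t)\ge k+1$ if and only if the corresponding assignment satisfies $\varphi$.
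\end{lemma}
\begin{proof}
We have $st\notin F$. By Observation~\ref{obs:sep}, the inequality holds if and only if $F$ covers every biclique $(X,Y)$ of size at least $n-k=\sigma-1$ with $s\in X$ and $t\in Y$. By Claim~\ref{cl:track} and~\eqref{eq:sizes}, these bicliques are the pairs $(A_j,B_j)$.

Since $A_j\cup B_j$ contains no plain vertex, the cycle edges covering $(A_j,B_j)$ are the three edges $a_ob_o$ with $j(o)=j$. Such an edge belongs to $F$ exactly when its literal is true.
\end{proof}

Hence $\opt_{s,t}(G,k)=\opt(G,k)$ if and only if $\varphi$ is satisfiable. The decision problem is in NP, because $\opt(G,k)$ is computable in polynomial time for $(k-1)$-connected inputs~\cite{FJ,Vegh} and a solution can be checked by flow computations. This proves Theorem~\ref{thm:pair}.\qed

\section{Embedding Hall-Type Conditions}\label{sec:embedding}
In this section all new edges are undirected, and $\opt(G,k)$ is used in this sense for mixed graphs too. We first give a general construction and then apply it twice. A third application follows in Section~\ref{sec:grove}.

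\subsection{The embedding}\label{sec:construction}
We are given the following data:
\begin{itemize}
\item a nonempty finite set $S$, partitioned into \emph{blocks} of size one (\emph{singletons}) or two (\emph{pairs});
\item a finite set $U$ and an integer $c\ge0$;
\item sets $\Gamma^+(a),\Gamma^-(a)\subseteq U$ with at least $c+1$ elements each, for every $a\in S$.
\end{itemize}
We require $\Gamma^+(a)=\Gamma^-(a)$ whenever $a$ lies in a pair. Put $\Gamma^\pm(A):=\bigcup_{a\in A}\Gamma^\pm(a)$. Call $I\subseteq S$ \emph{sparse} if
\[|\Gamma^+(A)|\ge|A|+c\quad\text{and}\quad|\Gamma^-(A)|\ge|A|+c\qquad(\emptyset\ne A\subseteq I).\]
Let $\mu$ be the maximum number of blocks whose union is sparse.

For each $a$ in a pair, take a set $P_a$ of $|\Gamma^+(a)|-c-1$ new vertices. For a singleton $a$, put $P_a:=\emptyset$. Let $P$ be the disjoint union of these sets, and put
\[k:=|S|+|P|+c.\]
Take a set $R$ of $2k$ further vertices, and fix distinct vertices $r_a\in R$ for $a\in S$. The mixed graph $G$ has vertex set $S\cup Q$, where $Q:=U\cup P\cup R$, and the following edges.
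\begin{itemize}
\item $Q$ is a clique.
\item Two vertices of $S$ are adjacent unless they form a pair.
\item Each $a\in S$ is adjacent to all of $P\setminus P_a$ and to all of $\Gamma^+(a)\cap\Gamma^-(a)$.
\item There is an arc $au$ for $u\in\Gamma^+(a)\setminus\Gamma^-(a)$, and an arc $ua$ for $u\in\Gamma^-(a)\setminus\Gamma^+(a)$.
\end{itemize}

Every vertex of $S\cup P$ is nonadjacent to at most one other vertex of $S$. Therefore
\begin{equation}\label{eq:nbr}
N_G^\pm(A)=(S\setminus A)\cup P\cup\Gamma^\pm(A),\qquad |N_G^\pm(A)|=k-c-|A|+|\Gamma^\pm(A)|
\end{equation}
for all $A\subseteq S$ with $|A|\ge2$. For a single vertex $a\in S$, a direct count gives
\begin{equation}\label{eq:single}
|N_G^\pm(\{a\})|=k-1\ \text{ if $a$ lies in a pair},\qquad |N_G^\pm(\{a\})|\ge k\ \text{ otherwise}.
\end{equation}

\begin{lemma}\label{lem:embedding}
$\opt(G,k)=|S|-\mu$.
\end{lemma}
\begin{proof}
{[Lower bound]}~Suppose that $G+F$ is $k$-connected. Let $I$ be the set of vertices of $S$ that are not joined to $Q$ by an edge of $F$.

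Take $A\subseteq I$ with $|A|\ge2$. By~\eqref{eq:nbr} we have $N^\pm_{G+F}(A)=N^\pm_G(A)$, and this set is disjoint from $R$. It must therefore have at least $k$ elements, which means $|\Gamma^\pm(A)|\ge|A|+c$. For $|A|=1$ the same inequality holds by assumption. So $I$ is sparse.

If a pair $\{a,a'\}$ has $a\in I$, then $aa'\in F$ by~\eqref{eq:single}. Let $h$ be the number of pairs meeting $I$. Then $|F|\ge|S\setminus I|+h$. The number $|I|-h$ equals the number of blocks contained in $I$, so it is at most $\mu$. Hence $|F|\ge|S|-\mu$.

\medskip
{[Upper bound]}~Let $I$ be a sparse union of $\mu$ blocks, and define
\[F:=\{\,ar_a\mid a\in S\setminus I\,\}\cup\{\,aa'\mid\{a,a'\}\subseteq I\text{ is a pair}\,\}.\]
Then $|F|=|S|-\mu$. We claim that $|N^\pm_{G+F}(A)|\ge k$ for every nonempty $A\subseteq S$. For $|A|=1$ this follows from~\eqref{eq:single}, as every vertex in a pair gains a neighbor. For $|A|\ge2$, \eqref{eq:nbr} gives
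\[|N^\pm_{G+F}(A)|=k-c-|A\cap I|+|\Gamma^\pm(A)|\ge k.\]
The inequality uses sparsity if $A\cap I\ne\emptyset$, and $|\Gamma^\pm(A)|>c$ otherwise.

Now delete a set $K$ of fewer than $k$ vertices from $G+F$. The clique $Q\setminus K$ is nonempty. The remaining vertices that cannot reach it form a set $A\subseteq S$ with $N^+_{G+F}(A)\subseteq K$, so $A=\emptyset$ by the claim. In the same way, every remaining vertex can be reached from $Q\setminus K$. Thus $G+F$ is $k$-connected.
\end{proof}

\subsection{Count matroids (Theorem~\ref{thm:count})}
Let $S$ be the set of hyperedges with the given partition into pairs. Let $U$ consist of $\alpha$ copies of each vertex of the hypergraph. Let $\Gamma^+(a)=\Gamma^-(a)$ be the set of all copies of the vertices of $a$, and put $c:=\beta$. The sparse sets are the independent sets of $M$, and $G$ has no arcs. Lemma~\ref{lem:embedding} gives $\opt(G,k)=2\ell-\nu(M)$.\qed

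\subsection{Two arcs (Theorem~\ref{thm:arcs})}
With two arcs, the selected set has to satisfy two Hall conditions that differ in only two places. We show that together they can check a formula.

Let $\varphi$ be a 3-SAT formula in which every clause has been written twice. Then the number $m$ of clauses is even, and so is the number of occurrences of each variable. We use $o$ and $j(o)$ as in Section~\ref{sec:pair}. Put $c:=0$ and
\[U:=\{\,y_o\mid o\text{ is an occurrence}\,\}\cup\{z_1,\dots,z_m\}\cup\{u^+,u^-\}.\]

The set $S$ consists of singletons $q_0,q_1,\dots,q_m$ and of two elements $w_o^0,w_o^1$ for each occurrence $o$. The element $w_o^\varepsilon$ stands for giving the value $\varepsilon$ to the variable at $o$. For a variable with occurrences $o_1,\dots,o_d$, where $o_{d+1}:=o_1$, we form the pairs
\[\{w_{o_i}^{\varepsilon},\,w_{o_{i+1}}^{\varepsilon}\}\qquad(i\in[d],\ \varepsilon=i\bmod2).\]
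As $d$ is even, every element $w_o^\varepsilon$ lies in exactly one pair.

Define $\Gamma$ as follows.
\begin{itemize}
\item $\Gamma(w_o^\varepsilon):=\{y_o,z_{j(o)}\}$ if the value $\varepsilon$ makes the literal at $o$ true, and $\Gamma(w_o^\varepsilon):=\{y_o\}$ otherwise.
\item $\Gamma(q_j)$ consists of $z_j$ (if $j\ge1$) and of the three elements $y_o$ with $j(o)=j+1$ (if $j<m$).
\end{itemize}
Let $\Gamma^+$ and $\Gamma^-$ agree with $\Gamma$, except that
\[\Gamma^+(q_0):=\Gamma(q_0)\cup\{u^+\},\qquad\Gamma^-(q_m):=\Gamma(q_m)\cup\{u^-\}.\]
The resulting mixed graph has exactly two arcs, $q_0u^+$ and $u^-q_m$. By Lemma~\ref{lem:embedding}, the next claim proves Theorem~\ref{thm:arcs}.

\begin{claim}
We have $\mu\ge(5m+2)/2$ if and only if $\varphi$ is satisfiable.
\end{claim}
\begin{proof}
{[``If'' part]}~Fix a satisfying assignment. Let $I$ consist of $q_0,\dots,q_m$ and, for each $o$, of the element $w_o:=w_o^\varepsilon$ with the assigned value $\varepsilon$. This is a union of $m+1$ singletons and $3m/2$ pairs. To see that $I$ is sparse, we exhibit a system of distinct representatives for each of $\Gamma^+$ and $\Gamma^-$.

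For $\Gamma^+$, use $q_0\mapsto u^+$, $q_j\mapsto z_j$ for $j\in[m]$, and $w_o\mapsto y_o$ for all $o$.

For $\Gamma^-$, choose in each clause $j$ an occurrence $o$ whose literal is true, and use $q_{j-1}\mapsto y_o$ and $w_o\mapsto z_j$. For all other occurrences use $w_o\mapsto y_o$, and finally use $q_m\mapsto u^-$.

\medskip
{[``Only if'' part]}~Let $I$ be a sparse union of $h$ singletons and $h'$ pairs with $h+h'\ge(5m+2)/2$. We have $h\le m+1$ and $h+2h'=|I|\le|\Gamma^+(S)|=4m+1$. Adding these two inequalities shows that both are tight. So $I$ contains all the $q_j$ and exactly $3m$ further elements.

For $j\in[m]$, let $I_j$ be the set of elements $w_o^\varepsilon\in I$ with $j(o)=j$, and put $n_j:=|I_1|+\dots+|I_j|$. Consider the sets
\[X_j:=\{q_0,\dots,q_{j-1}\}\cup I_1\cup\dots\cup I_j,\qquad Y_j:=\{q_j,\dots,q_m\}\cup I_{j+1}\cup\dots\cup I_m.\]
Since $q_m\notin X_j$ and $q_0\notin Y_j$, we have
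\begin{align}
\Gamma^-(X_j)&\subseteq\{z_1,\dots,z_j\}\cup\{\,y_o\mid j(o)\le j\,\},\label{eq:prefix}\\
\Gamma^+(Y_j)&\subseteq\{z_j,\dots,z_m\}\cup\{\,y_o\mid j(o)>j\,\}.\label{eq:suffix}
\end{align}
By sparsity, \eqref{eq:prefix} gives $n_j\le3j$, and \eqref{eq:suffix} gives $3m-n_j\le3(m-j)$. Hence $n_j=3j$ and $|I_j|=3$ for all $j$. Moreover, the right-hand sides of~\eqref{eq:prefix} and~\eqref{eq:suffix} have exactly $|X_j|$ and $|Y_j|$ elements.

Suppose that $w_o^0,w_o^1\in I_j$ for some $o$. Adding these two elements to $Y_j$ adds only $y_o$ to the right-hand side of~\eqref{eq:suffix}, which contradicts sparsity. Since $|I_j|=3$, the set $I$ therefore contains exactly one of $w_o^0,w_o^1$ for every $o$. As $I$ is a union of blocks, consecutive occurrences of a variable receive the same value. Thus $I$ defines a truth assignment.

If this assignment falsified clause $j$, then $z_j\notin\Gamma^-(X_j)$. By~\eqref{eq:prefix} we would get $|\Gamma^-(X_j)|<|X_j|$, a contradiction.
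\end{proof}

\section{Undirected Supermodular Covering}\label{sec:ufj}
The mechanism of Lemma~\ref{lem:embedding} works for every matroid once the graph is replaced by an abstract function.

\subsection{Reduction from matroid matching}
Let $M$ be a matroid with rank function $\rho$ on a set $S$ that is partitioned into pairs. Write $a'$ for the partner of $a$. Let $V:=S\cup\{z\}$ with a new element $z$. Let $\cF$ consist of the following pairs and their reversals, and extend $g$ symmetrically:
\[g(A,\{z\}):=|A|-\rho(A)\quad(\emptyset\ne A\subseteq S),\qquad g(\{a\},\{z,a'\}):=1\quad(a\in S).\]

\begin{claim}
The function $g$ is crossing supermodular.
\end{claim}
\begin{proof}
Call $(X,Y)$ and $(X',Y')$ \emph{comparable} if $X\subseteq X'$ and $Y\supseteq Y'$, or vice versa. For comparable members the required conditions are trivial. Consider two distinct dependent members. Each has $z$ in exactly one coordinate.

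Suppose that both have $z$ in the same coordinate, say the second. For $(A,\{z\})$ and $(A',\{z\})$, the conditions follow from the submodularity of $\rho$. For $(A,\{z\})$ and $(\{a\},\{z,a'\})$, dependence gives $a\in A$, so they are comparable. Two distinct members of the form $(\{a\},\{z,a'\})$ are not dependent.

Suppose that they have $z$ in different coordinates. Then both intersections lie in $S$, so the members are $(\{a\},\{z,a'\})$ and $(\{z,a\},\{a'\})$ for some $a$. These are comparable.
\end{proof}

\begin{lemma}\label{lem:ufj}
The optimal value of Problem {\rm (UFJ)} for $g$ is $|S|-\nu(M)$. Whether a given $F$ covers $g$ can be decided in polynomial time with one evaluation of $\rho$.
\end{lemma}
\begin{proof}
Given $F$, let $I$ be the set of elements of $S$ not joined to $z$ by $F$. We show that $F$ covers $g$ if and only if $I$ is independent and $aa'\in F$ for every $a\in I$.

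The conditions are necessary, as one sees from the members $(I,\{z\})$ (if $I\ne\emptyset$) and $(\{a\},\{z,a'\})$. Conversely, if they hold, the members of the second kind are covered. Moreover, $(A,\{z\})$ is covered by at least $|A\setminus I|=|A|-\rho(A\cap I)\ge|A|-\rho(A)$ edges.

For a fixed independent set $I$, the least possible $|F|$ is $|S\setminus I|$ plus the number of pairs meeting $I$. This equals $|S|$ minus the number of pairs contained in $I$. Minimizing over $I$ gives $|S|-\nu(M)$.
\end{proof}

\subsection{Proof of the hardness (Theorem~\ref{thm:ufj})}
We use the known hard matroids~\cite{Lovasz81,JK,Schrijver}. Let $S$ consist of $\ell$ pairs. Let $1\le d\le\ell$, and let $\cK$ be a family of $d$-element sets of pairs. Call a subset of $S$ \emph{excluded} if it is the union of $d$ pairs that do not form a member of $\cK$. Define
\[\rho_\cK(A):=\begin{cases}2d-1&\text{if $A$ is excluded},\\ \min\{|A|,2d\}&\text{otherwise}.\end{cases}\]
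Two distinct excluded sets share at most $2d-2$ elements, so this is the rank function of a (sparse paving) matroid $M_\cK$. We have $\nu(M_\cK)=d$ if $\cK\ne\emptyset$, and $\nu(M_\cK)=d-1$ otherwise.

Identify the pairs with the vertices of a graph, and let $\cK$ be its family of $d$-cliques. Then $g$ can be evaluated in polynomial time. By Lemma~\ref{lem:ufj}, covers can be recognized in polynomial time, and the optimal value tells whether a $d$-clique exists. This proves NP-hardness.

For the oracle bound, take $d=\lfloor\ell/2\rfloor$. The function $g$ for $\cK=\emptyset$ differs from that for $\cK=\{K\}$ only at $(A,\{z\})$ and its reversal, where $A$ is the union of $K$. The two optimal values are different. So on the instance $\cK=\emptyset$, a correct deterministic algorithm makes at least $\binom{\ell}{d}$ queries. Since $|V|=2\ell+1$, this number is $2^{\Omega(|V|)}$.\qed

\section{Groves Do Not Give a Min-Max Formula}\label{sec:grove}
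In this section $G$ is undirected. We identify a separation with its reversal, and an \emph{edge} may be any pair of vertices.

\begin{definition}\label{def:grove}
A \emph{bush} is a multiset $\cB$ of deficient separations such that no edge covers more than two of its members, counted with multiplicity. Its \emph{value} is
\[\Bigl\lceil\,\frac12\sum_{(X,Y)\in\cB}p(X,Y)\Bigr\rceil.\]
A \emph{grove} is a collection of bushes such that no edge covers members of two different bushes. Its value is the sum of their values.
\end{definition}

Every solution has at least as many edges as the value of any grove. A single separation taken twice is a bush whose value is its demand, so the definition includes the unrounded terms (the \emph{shrub}) of~\cite{Vegh}. Suppose that $G$ is $(k-1)$-connected and that no $k-1$ vertices leave more than two components. In this case V\'egh's theorem says that some grove has value $\opt(G,k)$.

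\subsection{Construction}
Let $T$ be the disjoint union of $q$ triangles. We apply Section~\ref{sec:construction} with $c=0$ and $\Gamma^+=\Gamma^-=\Gamma$. For each edge $e=uv$ of $T$, the set $S$ contains a pair $\{a_{e,u},a_{e,v}\}$. In addition, $S$ contains a set $W$ of $6q$ singletons. Let $U:=V(T)\cup C$ with a new set $C$ of $6q$ elements, and put
\[\Gamma(a_{e,u}):=C\cup\{u\},\qquad\Gamma(w):=C\quad(w\in W).\]

For $A\subseteq S$, let $\ex(A)$ be the number of vertices $u$ of $T$ such that $A$ contains both elements of the form $a_{e,u}$. Then
\begin{equation}\label{eq:excess}
|A|-|\Gamma(A)|=|A\cap W|+\ex(A)-6q\qquad(\emptyset\ne A\subseteq S).
\end{equation}

\begin{claim}\label{cl:5q}
$\opt(G,k)=5q$.
\end{claim}
\begin{proof}
The right-hand side of~\eqref{eq:excess} is monotone in $A$. So $I$ is sparse if and only if $|I\cap W|+\ex(I)\le6q$.

Let $I$ be a union of blocks. A triangle from which $I$ takes $i=0,1,2,3$ pairs contributes $0,0,1,3$ to $\ex(I)$, and hence at least $i-1$. A sparse union therefore has at most $|I\cap W|+\ex(I)+q\le7q$ blocks. The set $W$ together with one pair from each triangle attains this bound. Lemma~\ref{lem:embedding} gives $\opt(G,k)=12q-7q$.
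\end{proof}

Suppose that deleting a set $K$ with $|K|<k$ leaves three or more components. Two of them lie in $S$, so they are $\{a\}$ and $\{a'\}$ for some pair. Then $N_G(\{a,a'\})\subseteq K$. But this neighborhood has at least $k$ elements by~\eqref{eq:nbr}. So there are at most two components.

\subsection{Proof of the gap (Theorem~\ref{thm:grove})}
Give weight $1/2$ to the edge $aa'$ for every pair $\{a,a'\}$, and to the edge $ar_a$ for every $a$ that lies in a pair. Call this weight function $x$. Its total is $(3q+6q)/2=9q/2$.

Since $Q$ is a clique, every separation can be written as $(X,Y)$ with $X\subseteq S$. We call a deficient separation \emph{small} if $|X|=1$, and \emph{large} otherwise. By~\eqref{eq:single}, a small one has demand $1$. It consists of a vertex $a$ in a pair and of all the other vertices outside $N_G(\{a\})$. In particular, it is covered by both $aa'$ and $ar_a$.

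\begin{claim}\label{cl:fractional}
The edges covering a deficient separation $(X,Y)$ have total weight at least $p(X,Y)$.
\end{claim}
\begin{proof}
For small separations this was just observed. Let $(X,Y)$ be large, and let $h$ be the number of vertices outside $X\cup N_G(X)\cup Y$. By~\eqref{eq:nbr} and~\eqref{eq:excess},
\[p(X,Y)=|X\cap W|+\ex(X)-6q-h\le\ex(X)-h.\]
At least $2\,\ex(X)$ edges $ar_a$ of weight $1/2$ have $a\in X$. At most $h$ of them fail to cover $(X,Y)$.
\end{proof}

\begin{claim}\label{cl:common}
Any two large deficient separations are covered by a common edge.
\end{claim}
\begin{proof}
Let $(X,Y)$ be large and deficient. Since $\ex(X)\le3q$, the formula for $p(X,Y)$ above gives $|X\cap W|>3q=|W|/2$. Moreover, $Y$ misses fewer than $k$ of the $2k$ vertices of $R$. Thus, for two such separations, the first sides share a vertex of $W$ and the second sides share a vertex of $R$.
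\end{proof}

Consider any grove. For a bush $\cB$ in it, let $E(\cB)$ be the set of edges that cover a member of $\cB$. These edge sets are pairwise disjoint. By Claim~\ref{cl:common}, at most one bush contains a large separation. By Claim~\ref{cl:fractional}, the demands in that bush sum to at most $2x(E(\cB))$, so its value is at most $x(E(\cB))+1/2$.

Every other bush $\cB$ consists of small separations. Suppose that their sides $X$ come from $h$ different pairs. The edge $aa'$ covers all the members that come from the pair $\{a,a'\}$, so there are at most two of them. Hence the value of $\cB$ is at most $h$. Each of the $h$ pairs contributes two edges of weight $1/2$ to $E(\cB)$, so $h\le x(E(\cB))$.

Summing over the bushes bounds the value of the grove by $9q/2+1/2$. Together with Claim~\ref{cl:5q}, this proves Theorem~\ref{thm:grove}.\qed

\section{What Remains Open}\label{sec:open}
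The complexity of undirected Problem (KC) is not decided here, and one can see where the reduction of Section~\ref{sec:pair} needs the exceptional pair. Uncrossing a clause biclique $(A_j,B_j)$ with a guard $(C_o,D_o)$, where $j=j(o)$, produces the biclique $(A_j\cup W_o,\{b_o\})$. It also has size $\sigma-1$. It imposes no condition only because it does not contain $t$. A uniform requirement cannot distinguish two bicliques of the same size.

On the other hand, our results restrict the form of a positive solution. By Theorem~\ref{thm:ufj}, it has to use more about graphs than symmetry and crossing supermodularity. By Theorem~\ref{thm:count}, it has to cover the matching problem for count matroids. By Theorem~\ref{thm:grove}, its optimality certificates have to go beyond groves. Finally, unless $\mathrm{P}=\mathrm{NP}$, it cannot extend to one exceptional pair or to two directed edges.

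Our reductions use unbounded $k$. We leave open whether Problem (KC$+$1) and the mixed problem are solvable in polynomial time for every fixed $k$.

\end{document}
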